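# A short proof for the $L_p$ chord Minkowski problem with negative $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Li gave two existence theorems for the $L_p$ chord Minkowski problem with $p<0$, one for discrete measures in general position and one for densities. We obtain both from one short argument: a maximizer of the usual max–min problem also minimizes a linear Minkowski functional. The argument uses no regularization, no approximation of the data, and no regularity of the optimal centre. Separately, we settle when the origin can be required to be an interior point in the density theorem. This is asserted in Li's statement, but it holds exactly when $p\le 2-n$.

## 1. Introduction

Let $n\ge2$, $q>0$ and $m=n+q-1$. We write $\mathbb S$ for the unit sphere, $dv$ for its Lebesgue measure, $B$ for the unit ball, $V$ for volume, and $\omega_n=V(B)$. A convex body $K$ is a compact convex set with nonempty interior. Its support function is $h_K$ and its surface area measure is $S_K$.

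For $z\in K$ and $u\ne0$, put $\rho_{K,z}(u)=\max\{t\ge0:z+tu\in K\}$. The chord integral and the dual quermassintegral are
$$I_q(K)=\frac1{n\omega_n}\int_{\mathbb S}\int_{u^\perp}|K\cap(x+\mathbb Ru)|^q\,dx\,du,\qquad \widetilde V_{q-1}(K,z)=\frac1n\int_{\mathbb S\cap\{\rho_{K,z}>0\}}\rho_{K,z}^{\,q-1}\,du .$$
The chord measure $F_q(K,\cdot)$ of Lutwak, Xi, Yang and Zhang [10] is the image, under the Gauss map, of the measure $\frac{2q}{\omega_n}\widetilde V_{q-1}(K,z)\,d\mathcal H^{n-1}(z)$ on $\partial K$. For $p<0$ and $o\in K$, the $L_p$ chord measure is
$$F_{p,q}(K,\cdot)=h_K^{1-p}F_q(K,\cdot).$$
A finite subset of $\mathbb S$ is *in general position* if it lies in no closed hemisphere and any $n$ of its elements are linearly independent.

**Theorem 1.** *Let $p<0$ and $q>0$. Let $\mu$ be a finite measure on $\mathbb S$ whose support is a finite set in general position. Then $\mu=F_{p,q}(K,\cdot)$ for a polytope $K$ with $o\in\operatorname{int}K$.*

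**Theorem 2.** *Let $-n<p<0$ and $1\le q\le n+1$. Let $d\mu=f\,dv$, where $f\in L^{n/(n+p)}(\mathbb S)$ is nonnegative and nonzero. Then $\mu=F_{p,q}(K,\cdot)$ for a convex body $K$ with $o\in K$. If $p\le2-n$ and $\inf f>0$, then $o\in\operatorname{int}K$.*

Theorem 1 is Li's Theorem 1.1 in [9]. Li's Theorem 1.2 assumes $1/\Lambda<f<\Lambda$ and $1\le q<n+1$, so Theorem 2 has weaker hypotheses. However, Li's statement asserts $o\in\operatorname{int}K$ for all $p\in(-n,0)$. That assertion is false for every triple $(n,p,q)$ for which Theorem 2 does not give it.

**Theorem 3.** *Let $2-n<p<0$ and $1\le q<n+1$. Let $f(v)=1+e^{\Lambda(v_n-1/2)}$ with $\Lambda$ sufficiently large. Then no convex body with $o\in\operatorname{int}K$ satisfies $dF_{p,q}(K,\cdot)=f\,dv$.*

The gap in [9] is in Lemma 4.4. The regularized energy used there blows up as the centre approaches the boundary, but not uniformly in the regularization parameter.

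### Previous proofs

For $q=1$ this is the $L_p$ Minkowski problem. In that case:

- Theorem 1 is due to Zhu [14]. Shan [11] recently treated more general supports using algebraic topology.
- Theorem 2 is due to Chou and Wang [4] for $f$ between positive constants. Bianchi, Böröczky, Colesanti and Yang [2] simplified that proof and reached $f\in L^{n/(n+p)}$ by approximation.
- Böröczky and Guan [3] gave another proof of Theorem 2. It uses the anisotropic Gauss curvature flow, followed by approximation.

For general $q$, the only proofs I know are Li's, which follow Zhu and Chou–Wang.

The variational proofs in [2, 9] attach an optimal centre to each body and show that it is unique, continuous and differentiable under perturbations. For densities the centre may lie on the boundary. They therefore modify the energy to force it inside, solve the modified problems, prove uniform estimates, and pass to the limit.

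### What is new

We keep the Chou–Wang functional and omit all of those steps. We choose one centre for one body, the maximizer, and allow it to lie on the boundary. The measure $h_K^{p-1}\mu$ may then fail to have barycentre $o$, but **one atom, placed where $h_K=0$, balances it**. The tangent-line inequality for $t^p$ shows that $K$ solves the linear Minkowski minimization problem for the balanced measure. Multiplying by $h_K^{1-p}$ removes the atom.

We also replace the compactness lemma for polytopes, which [9] imports from [7] and which is proved there by induction on dimension, by a few lines of linear algebra.

Section 3 is the entire proof of Theorems 1 and 2. Section 4 proves Theorem 3 and is not needed for existence.

## 2. Standard facts

We use Blaschke's selection theorem and John's theorem. The latter says that every convex body has a translate lying between $E$ and $nE$, for some ellipsoid $E$ centred at $o$. For such an ellipsoid,
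$$\frac1n\int_{\mathbb S} h_E^{-n}\,dv=V(E^\circ)=\frac{\omega_n^2}{V(E)}.$$
We also use the following basic properties of chord integrals [10]; see also [7, §2].

**(F1)** On compact convex sets, $I_q$ is continuous, monotone, translation invariant and homogeneous of degree $m$. It is positive exactly on convex bodies. The finite measure $F_q(K,\cdot)$ is translation invariant and homogeneous of degree $m-1$.

**(F2)** $I_1=V$ and $I_{n+1}=\frac{n+1}{\omega_n}V^2$. Hence, by Hölder's inequality, $I_q\le CV^{m/n}$ for $1\le q\le n+1$.

**(F3)** The chord measure is the derivative of $I_q$. Let $\Omega\subset\mathbb S$ be closed and contained in no closed hemisphere, and write
$$[\psi]=\{x:x\cdot v\le\psi(v)\text{ for all }v\in\Omega\}.$$
If $K=[h_K]$ is a convex body and $g\in C(\Omega)$, then $F_q(K,\cdot)$ is concentrated on $\Omega$ and
$$\frac{d}{dt}\Big|_{t=0}I_q([h_K+tg])=\int_\Omega g\,dF_q(K,\cdot).$$
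This is [10, Theorem 5.5], in the form given in [12, Theorem 2.1]. It is stated there for $h_K>0$, and a translation removes that restriction.

## 3. Proof of Theorems 1 and 2

Take $\Omega=\operatorname{supp}\mu$ in Theorem 1 and $\Omega=\mathbb S$ in Theorem 2. Let $\mathcal C$ be the class of convex bodies $K$ with $K=[h_K]$ and $I_q(K)=1$. Following [4], we maximize over $\mathcal C$ the translation invariant functional
$$\Phi(K)=\inf_{\xi\in\operatorname{int}K}\int h_{K-\xi}^p\,d\mu\in(0,\infty).$$

### Step 1. A maximizer exists

Let $(K_j)$ be a maximizing sequence. We claim that its diameters are bounded. Otherwise, pass to a subsequence along which they tend to infinity.

*In Theorem 1*, translate so that $\pm r_ju_j\in K_j$, where $r_j\to\infty$ and $u_j\in\mathbb S$. Then $h_{K_j}(v)\ge r_j|u_j\cdot v|$. We may assume $u_j\to u$. By general position, the vectors in $\Omega\cap u^\perp$ are linearly independent, so some $w$ has negative inner product with all of them. After multiplying $w$ by a small positive number,
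$$w\cdot v<|u\cdot v|\qquad\text{for all }v\in\Omega .$$
These finitely many inequalities persist if we replace $u$ by $u_j$, for $j$ large, and $w$ by any point of a small ball $U$ around $w$. Thus $r_jU\subset K_j$, which contradicts $I_q(K_j)=1$.

*In Theorem 2* we use the usual argument [2, 3, 4]. Translate so that $E_j\subset K_j\subset nE_j$, with $E_j$ a centred ellipsoid. By (F2), $V(E_j)$ is bounded below, so $\int h_{K_j}^{-n}\,dv\le C$. If $r_ju_j$ is a longest semi-axis of $E_j$, then $r_j\to\infty$ and again $h_{K_j}(v)\ge r_j|u_j\cdot v|$. The bands $Z_j=\{v:|u_j\cdot v|\le r_j^{-1/2}\}$ have measure tending to zero. Hölder's inequality on $Z_j$ gives
$$\Phi(K_j)\le\int h_{K_j}^pf\,dv\le r_j^{p/2}\|f\|_1+C\|f\mathbf 1_{Z_j}\|_{n/(n+p)}\longrightarrow0,$$
which is impossible for a maximizing sequence.

So, after translations, a subsequence converges to a compact convex set $K$. By (F1), $I_q(K)=1$ and $K$ is a convex body. Each interior point of $[h_K]$ lies in $[h_{K_j}]=K_j$ for large $j$, so $K=[h_K]\in\mathcal C$. Each $\xi\in\operatorname{int}K$ lies in $\operatorname{int}K_j$ for large $j$, and
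$$\sup_{\mathcal C}\Phi=\lim_j\Phi(K_j)\le\lim_j\int h_{K_j-\xi}^p\,d\mu=\int h_{K-\xi}^p\,d\mu .$$
Hence $K$ maximizes $\Phi$.

### Step 2. A balanced measure

Translate $K$ so that $o\in K$ is a limit of points $\xi$ forming a minimizing sequence for $\Phi(K)$. Put $h=h_K$ and $A=\int h^p\,d\mu$, with $0^p=\infty$. Fatou's lemma gives $A\le\Phi(K)$. In particular, $h>0$ holds $\mu$-almost everywhere.

Let $x\in\operatorname{int}K$ and $t>0$. Then $h+th_{K-x}=(1+t)h_{K-\xi}$ with $\xi=\frac{t}{1+t}x\in\operatorname{int}K$. Therefore
$$(1+t)^p\,\Phi(K)\le\int(h+th_{K-x})^p\,d\mu\le A\le\Phi(K).$$
Letting $t\to0$ shows $A=\Phi(K)$. The first inequality can now be written as
$$\int\frac{h^p-(h+th_{K-x})^p}{|p|\,t}\,d\mu\le\frac{1-(1+t)^p}{|p|\,t}\,A .$$
The integrand is nonnegative, so Fatou's lemma yields
$$\int h_{K-x}\,h^{p-1}\,d\mu\le A.\tag{1}$$

Since $\min h_{K-x}>0$, the measure $h^{p-1}\mu$ is finite. Put $b=-\int v\,h^{p-1}\,d\mu$. The left side of (1) equals $A+x\cdot b$, so $x\cdot b\le0$ for all $x\in K$. That is, $h(b)=0$. Define
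$$\nu=h^{p-1}\mu+|b|\,\delta_{b/|b|},$$
omitting the atom if $b=0$. Then
$$\int v\,d\nu=0,\qquad\int h\,d\nu=A,\qquad h^{1-p}\nu=\mu.\tag{2}$$

In Theorem 1, $h>0$ on the finite set $\Omega$. Hence $o\in\operatorname{int}K$ and $b=0$. So in both theorems $\nu$ is a measure on $\Omega$.

### Step 3. $K$ minimizes a linear functional

Let $L\in\mathcal C$ and $\xi\in\operatorname{int}L$. For $a,y>0$, convexity gives $y^p\ge(1-p)a^p+p\,a^{p-1}y$. Take $a=h$ and $y=h_{L-\xi}$, and integrate with respect to $\mu$. Since $p<0$ and $h^{p-1}\mu\le\nu$,
$$\int h_{L-\xi}^p\,d\mu\ \ge\ (1-p)A+p\int h_{L-\xi}\,d\nu\ =\ (1-p)A+p\int h_L\,d\nu,$$
where the equality uses (2). The right side does not depend on $\xi$, so it is at most $\Phi(L)\le A$. Therefore
$$\int h_L\,d\nu\ge A\qquad\text{for all }L\in\mathcal C.\tag{3}$$

### Step 4. Conclusion

What remains is the classical Minkowski–Aleksandrov variation. Let $g\in C(\Omega)$ and $K_t=[h+tg]$, with $|t|$ small. Apply (3) to $I_q(K_t)^{-1/m}K_t$. Since $h_{K_t}\le h+tg$ on $\Omega$, we get
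$$A+t\int g\,d\nu\ \ge\ A\,I_q(K_t)^{1/m},$$
with equality at $t=0$. The derivatives at $t=0$ therefore agree, and (F3) gives $\nu=\frac Am F_q(K,\cdot)$. Multiplying by $h^{1-p}$ and using (2),
$$\mu=\frac Am\,F_{p,q}(K,\cdot).$$
Since $F_{p,q}$ is homogeneous of degree $m-p>0$, a dilate of $K$ solves the problem.

Finally, suppose that $p\le2-n$ and $\inf f>0$ in Theorem 2. If $h(v_0)=0$ for some $v_0\in\mathbb S$, then $h(v)\le C|v-v_0|$. As $1-p\ge n-1$, this gives $\int h^{p-1}\,d\mu=\infty$, contradicting (1). So $o\in\operatorname{int}K$. ∎

## 4. The interior condition fails for $p>2-n$

For $q=1$, it is known that a particular solution can have $o\in\partial K$ although its density is positive and continuous [1, Example 4.2]. Solutions need not be unique, so Theorem 3 requires estimates valid for all solutions.

We begin with a localized form of the Pohozaev-type integration by parts of [4]. For a support function $H$, we write $\nabla H$ for the Euclidean gradient. It exists almost everywhere on $\mathbb S$ and satisfies $v\cdot\nabla H=H$.

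**Lemma 4.** *Let $0<s<n$. There are $\varepsilon,C>0$, depending only on $n$ and $s$, with the following property. Let $P$ be an orthogonal projection of rank $d\in\{1,\dots,n-1\}$, and let $Q=\mathrm{Id}-P$. Let $H$ be a support function that is positive on $\mathbb S$. Let $\varphi>0$ be smooth on $\mathbb S$ with $|\nabla\log\varphi|\le\ell$, where $\ell\ge n$. Then $d\lambda=\varphi H^{-s-1}dv$ satisfies*
$$\int Qv\cdot\nabla H\,d\lambda\le\Big(\frac{n-d}n-\varepsilon\Big)\int H\,d\lambda+C\ell\int|Pv|\,|Q\nabla H|\,d\lambda .$$

*Proof.* Since $s<n$, we can choose $\varepsilon\in(0,1)$ such that
$$\frac{(s-d)_++3\varepsilon}{s}\le\frac{n-d}{n}-\varepsilon\qquad(1\le d\le n-1).$$
Put $\tau=|Pv|^2$. The tangent field $Y=Pv-\tau v$ on $\mathbb S$ satisfies
$$|Y|\le|Pv|,\qquad\operatorname{div}Y=d-n\tau,\qquad Y\cdot\nabla H=(1-\tau)H-Qv\cdot\nabla H .$$
Consider the Lipschitz cutoff $\chi=\min\{1,\varepsilon\log^+\frac{\varepsilon}{\ell|Pv|}\}$, equal to $1$ where $Pv=0$. It satisfies $|Y\cdot\nabla\chi|\le\varepsilon$ and $1-\chi\le C\ell|Pv|$, and $|Pv|\le\varepsilon/\ell$ on its support. Expanding $\int\operatorname{div}(\chi\varphi H^{-s}Y)\,dv=0$ gives
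$$\begin{aligned}
s\int\chi\,Qv\cdot\nabla H\,d\lambda&=\int\Big[\chi\big(s-d+(n-s)\tau-Y\cdot\nabla\log\varphi\big)-Y\cdot\nabla\chi\Big]H\,d\lambda\\
&\le\big((s-d)_++3\varepsilon\big)\int H\,d\lambda .
\end{aligned}$$
The remaining part, $\int(1-\chi)\,Qv\cdot\nabla H\,d\lambda$, is bounded by the last term in the statement. ∎

**Proof of Theorem 3.** Let $\Lambda\ge n$, and suppose $K$ is a solution with $h=h_K>0$. Note that $f\ge1$ and $|\nabla\log f|\le\Lambda$. Below, $c,C>0$ depend only on $n,p,q$.

*Normalization.* Choose a centred ellipsoid $E$, with semi-axes $a_1\ge\dots\ge a_n$, such that $x_0+E\subset K\subset x_0+nE$. Then
$$K-z\subset2nE\quad(z\in K),\qquad K-z\supset\tfrac12E\quad(z\in x_0+\tfrac12E).\tag{4}$$
Fubini's theorem gives
$$I_q(K)=\frac q{\omega_n}\int_K\widetilde V_{q-1}(K,z)\,dz.\tag{5}$$
Put $W=\frac{2q}{\omega_n}\widetilde V_{q-1}(2nE,o)$ and $\sigma=F_q(K,\cdot)/W$. Since $q\ge1$, (4) and (5) give $\sigma\le S_K$ and $I_q(K)\ge cWV(K)$.

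The measure $h^{1-p}\sigma$ is homogeneous of degree $n-p$ in $K$. After dilating $K$, we therefore have
$$d\sigma=fh^{p-1}dv,\qquad\int v\,d\sigma=0,\qquad M:=\int h\,d\sigma=\frac{mI_q(K)}W\ge cV(K).\tag{6}$$
The two integral identities follow from (F3), with $g$ linear and with $g=h$.

*(a) We have $\sigma(\mathbb S)\le C$.* We adapt the standard volume estimate for sections in Monge–Ampère theory. Let $\theta(t)$ be the Lebesgue measure of $\{h\le t\}\subset\mathbb S$. The body $K^\circ\cap t^{-1}B$ has volume at least $t^{-n}\theta(t)/n$. By John's theorem it contains a set $y+2G$, where $G$ is a centred ellipsoid with $V(G)\ge ct^{-n}\theta(t)$.

Let $\eta\subset\mathbb S$ be the set of directions of the nonzero points of $y+G$. If $x\in\partial K$ has an outer normal in $\eta$, then $x\cdot z\ge0$ for some $z\in y+G$. Since $z+G\subset K^\circ$, it follows that $x\in G^\circ$. So $G^\circ$ contains the cone from $o$ over all such $x$, whose volume is $\frac1n\int_\eta h\,dS_K$. Using $S_K\ge\sigma$, $f\ge1$ and polar coordinates,
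$$\frac{n\omega_n^2}{V(G)}\ge\int_\eta h\,dS_K\ge\int_\eta h^p\,dv\ge|p|\int_{y+G}|z|^{-n-p}\,dz\ge|p|\,t^{n+p}\,V(G).$$
Hence $\theta(t)\le C\min\{1,t^{(n-p)/2}\}$. The hypothesis $p>2-n$ says that $(n-p)/2>1-p$, so
$$\int h^{p-1}\,dv=(1-p)\int_0^\infty\theta(t)\,t^{p-2}\,dt\le C.$$
As $f\le2$ on $\{v_n\le\frac12\}$, this set has $\sigma$-measure at most $C$. Finally, $\int v_n\,d\sigma=0$ gives $\sigma\{v_n>\frac12\}\le2\sigma\{v_n\le\frac12\}$.

*(b) We have $a_d\le C\Lambda a_{d+1}$ for $1\le d<n$.* Let $P$ be the projection onto the span of the $d$ longest axes of $E$. Put $Q=\mathrm{Id}-P$, $\kappa=a_{d+1}/a_d$ and $T_t=\mathrm{Id}+tQ$. We estimate
$$D=\frac d{dt}\Big|_{t=0^+}\log I_q(T_tK)$$
from both sides. We first show that $D$ exists and
$$D\ge m\,\frac{n-d}n-C\kappa.\tag{7}$$

For $q=1$ we have $D=n-d$, so (7) holds. For $q>1$, Gardner and Zhang's theorem on the convexity of radial mean bodies [5] states that
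$$N(u)=\Big(\frac1{V(K)}\int_K\rho_{K,z}(u)^{q-1}\,dz\Big)^{-1/(q-1)}$$
is a norm. By (5),
$$I_q(T_tK)=\frac q{n\omega_n}(1+t)^{n-d}\,V(K)\int_{\mathbb S}N(T_t^{-1}u)^{1-q}\,du.$$
Differentiating by dominated convergence,
$$D=n-d+(q-1)\Big(1-\frac{\int(Pu\cdot\nabla N)\,N^{-q}\,du}{\int N^{1-q}\,du}\Big).$$
By (4), $N$ lies between constant multiples of the norm with unit ball $E$. Thus $|P\nabla N|\le C/a_d$ and $|Qu|\le Ca_{d+1}N(u)$. Apply Lemma 4 with $H=N$, $s=q-1$, $\varphi=1$, $\ell=n$, and with $P$ and $Q$ interchanged. It bounds the quotient above by $d/n+C\kappa$, which proves (7).

For the upper bound, put $g_r(v)=(h(v+rQv)-h(v))/r$ and take $\Omega=\mathbb S$. By convexity of $h$, we have $T_tK\subset[h+tg_r]$ for $0<t\le r$. So (F3) and (6) give $D\le\frac mM\int g_r\,d\sigma$. Since $\sigma$ is absolutely continuous, letting $r\to0$ gives
$$D\le\frac mM\int Qv\cdot\nabla h\,d\sigma .$$
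Now $\nabla h\in K\subset2nE$, so $|Q\nabla h|\le2na_{d+1}$. Cauchy's projection formula [6] reads $\int|u\cdot v|\,dS_K(v)=2\mathcal H^{n-1}(K|u^\perp)$. Applied to the directions of the $d$ longest axes, it gives
$$\int|Pv|\,d\sigma\le CV(K)/a_d\le CM/a_d.$$
Lemma 4, with $H=h$, $s=-p$, $\varphi=f$ and $\ell=\Lambda$, now yields
$$D\le m\Big(\frac{n-d}n-\varepsilon\Big)+C\Lambda\kappa .$$
Together with (7), this gives $\kappa\ge c/\Lambda$, as claimed.

*(c) The contradiction.* By (6) and (a),
$$a_1a_n^{n-1}\le CV(K)\le CM\le Ca_1\sigma(\mathbb S)\le Ca_1.$$
So $a_n\le C$, and (b) gives $h\le2na_1\le C\Lambda^{n-1}$. Therefore
$$C\ge\sigma\{v_n\ge\tfrac34\}\ge c\,\Lambda^{(n-1)(p-1)}e^{\Lambda/4},$$
which is false for large $\Lambda$. ∎
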